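\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ak}{{\mathcal A}_k}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tT}{\widetilde T}
\newcommand{\et}{{\textup{\'et}}}
\newcommand{\nr}{{\mathrm{nr}}}

\begin{document}

\title[Integral points and maximal tori]
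{Integral Brauer--Manin obstruction for homogeneous spaces and reduction to a maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\it Zudem ist es ein Irrtum zu glauben, da\ss\ die Strenge in der Beweisf\"uhrung die Feindin der Einfachheit w\"are.

\hfill D. Hilbert \cite{Hi}}

\section*{Introduction}

An integral quadratic form may represent another one over every completion and fail to do so globally. Colliot-Th\'el\`ene and Xu \cite{CTX} showed that for indefinite forms in at least three variables the Brauer group accounts for every such failure.

They deduced this from two theorems on quotients $X=G/H$ of a semisimple, simply connected group $G$ over a number field $k$. In \cite[Thm.~3.7]{CTX} the group $H$ is connected, in \cite[Thm.~4.5]{CTX} it is finite and commutative. Both say that, under an isotropy condition on $G$, a family of local integral points orthogonal to $\Br X$ can be approximated by global integral points. Both also translate orthogonality into a condition on the Galois cohomology of $H$. The aim of this paper is a short proof of the two theorems, with all their parts.

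The main difficulty is to construct a class in $H^1(k,H)$, for $H$ connected, with given localizations. In \cite{CTX} this is done by quoting the exact sequence of Kottwitz
$$H^1(k,H)\to \bigoplus_v H^1(k_v,H)\to \Hom(\Pic H,\Q/\Z).$$
The proofs of that sequence known to us first develop an abelian theory for arbitrary reductive groups, then compare it with $H^1(-,H)$ locally and globally. They use $z$-extensions and the dual group (Kottwitz \cite{Ko}), hypercohomology of crossed modules (Borovoi \cite{Bo}), or flasque resolutions (Colliot-Th\'el\`ene \cite{CT}). The later generalization by Borovoi and Demarche \cite{BD} takes the result of \cite{CTX} as an input.

We replace this theory by the following argument. The local classes lift to a single maximal $k$-torus $T\subset H$. The obstructions to making the lifts global are given by extensions of $T$ by $\Gm$. Those which extend to $H$ give no obstruction, by hypothesis. The others are all cancelled at once by changing the lift at one auxiliary place, and this change is invisible in $H$.

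In \S\ref{sec.notation} we state the results which we quote. They are the classical theorems on simply connected groups and the duality theorems of class field theory. The lemmas on maximal tori are proved in \S\ref{sec.tori}.

In \S\ref{sec.orbits} we pass from cohomology classes to points. We observe that strong approximation by itself gives orthogonality to the whole of $\Br X$. Thus neither $\Br X$ nor $\Br G$ has to be computed. This removes from the proof Sansuc's exact sequence, \'E.~Cartan's theorem on $\pi_2$ of a Lie group, and the spectral sequences of \cite[\S 2]{CTX}.

The two theorems are proved in \S\ref{sec.connected} (Theorem \ref{main.connected}) and \S\ref{sec.finite} (Theorem \ref{main.finite}). The last part of the second one is obtained in \cite{CTX} from theorems of Nisnevich and Harder on torsors over rings of $S$-integers. Here it follows from the other parts by local duality.

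Several of the ideas are old. Maximal tori with prescribed local behaviour, anisotropic at a finite place, go back to Kneser \cite{Kn} and Harder \cite{Ha}. The closest uses we know are those of Borovoi \cite[\S 5]{Bo} and Kaletha \cite[Appendix~A]{Ka}, who show in this way that a class already given over $k$ comes from a maximal torus. Lemma \ref{extend} is a concrete form of part of the known description of $\Pic H$ by character groups (see \cite{BvH}). Lemma \ref{local} is a weak form of \cite[Lemma~10.2]{Ko}, and Lemma \ref{approx} is in \cite[\S 7.1]{PR}; we prove all three. Parts (a) and (c) of Proposition \ref{orbit} follow Borovoi and Rudnick \cite{BR} and \cite{CTX}. What we have not seen elsewhere is the direct proof of Theorem \ref{global}, and the shortcuts in Proposition \ref{orbit}(b) and Theorem \ref{main.finite}(c).

\section{Notation; the classical theorems}\label{sec.notation}

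All fields have characteristic zero. The absolute Galois group of $K$ is $\Gamma_K$. If $M$ is a torus or a finite commutative $K$-group, $\hat M$ is its group of geometric characters, written additively. For a $K$-variety $X$ we put $\Br X=H^2_{\et}(X,\Gm)$, and $\Br_1X$ is the subgroup of classes which vanish over $\overline K$.

Let $k$ be a number field, $\Ak$ its ring of ad\`eles, and $\Ak^{S_0}$ the ring of ad\`eles without components in a finite set of places $S_0$. For a $k$-variety $X$ and $\alpha\in\Br X$, the function
$$\{x_v\}\mapsto \sum_v\inv_v\alpha(x_v)\in\Q/\Z$$
is locally constant on $X(\Ak)$ and vanishes on $X(k)$. A point where it vanishes is said to be orthogonal to $\alpha$.

Let $S$ be a finite set of places containing the archimedean ones. An \emph{$O_S$-model} of $X$ is any separated $O_S$-scheme $\bX$ of finite type with generic fibre $X$. We write
$$\bX({\mathcal A}_S)=\prod_{v\in S}X(k_v)\times\prod_{v\notin S}\bX(O_v).$$
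This is an open subset of $X(\Ak)$, and its intersection with $X(k)$ is $\bX(O_S)$.

Let $H\subset G$ be linear $k$-groups and $X=G/H$. For a field $K\supset k$, let $\delta:X(K)\to H^1(K,H)$ send a point to the class of its fibre in $G$. The nonempty fibres of $\delta$ are the $G(K)$-orbits, and its image is the kernel of $H^1(K,H)\to H^1(K,G)$ (\cite[I, \S 5.4]{Se}).

By an \emph{extension of $H$} we always mean a central extension of algebraic groups
$$1\to\Gm\to E\to H\to 1.$$
It gives boundary maps $\partial_E:H^1(K,H)\to\Br K$, compatible with pull-back of extensions. The boundary of the $H$-torsor $G\to X$ is a class $\alpha_E\in\Br X$, and by functoriality
\begin{equation}\label{evaluation}
\alpha_E(x)=\partial_E(\delta(x))\qquad\text{for } x\in X(K).
\end{equation}
For $H$ connected, the pairing of $H^1(K,H)$ with $\Pic H$ is defined in \cite[\S 2]{CTX} by identifying $\Pic H$ with the group of extensions of $H$ and applying $\partial_E$. We work with the extensions themselves.

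Besides standard structure theory of linear algebraic groups, we use the following results.

\begin{thm}\label{sc}
\begin{enumerate}[\rm (a)]
\item {\rm (Kneser; \cite[Thms.~6.4 and 6.21]{PR})} A semisimple, simply connected group over a $p$-adic field has trivial $H^1$ and contains an anisotropic maximal torus.
\item {\rm (Hasse principle; \cite[Thm.~6.6]{PR})} If $G/k$ is semisimple and simply connected, a class in $H^1(k,G)$ which is trivial at all places is trivial.
\item {\rm (Strong approximation; \cite[Thm.~7.12]{PR})} For such a group, $G(k)$ is dense in $G(\Ak^{S_0})$ if the finite set $S_0$ satisfies:
\begin{itemize}
\item[$(*)$] every almost simple $k$-factor of $G$ has a noncompact group of $k_v$-points for some $v\in S_0$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{thm}[Tate, Nakayama, Poitou]\label{duality}
Let $M$ be a torus or a finite commutative group.
\begin{enumerate}[\rm (a)]
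\item {\rm (\cite[I.2.3, I.2.6]{Mi})} Over a $p$-adic field $K$, cup-product is a perfect pairing between the finite groups $H^1(K,\hat M)$ and $H^1(K,M)$. If $M$ is an anisotropic torus, then $H^2(K,M)=0$. If $M$ is finite, unramified and of order prime to $p$, the unramified subgroups $H^1_{\nr}(K,\hat M)$ and $H^1_{\nr}(K,M)$ are exact annihilators of each other.
\item {\rm (\cite[I.4.10, I.4.20]{Mi})} Over $k$, let classes $\eta_v\in H^1(k_v,M)$ be given, almost all zero if $M$ is a torus, almost all unramified if $M$ is finite. If $\sum_v\inv_v(a\cup\eta_v)=0$ for every $a\in H^1(k,\hat M)$, then the $\eta_v$ are the localizations of a class in $H^1(k,M)$.
\end{enumerate}
\end{thm}

Finally, a torsor over $O_v$ under a smooth affine group scheme with connected fibres is trivial, by Lang's theorem \cite[Thm.~6.1]{PR} and Hensel's lemma. We refer to this simply as Lang's theorem.

\section{Maximal tori, central extensions and Galois cohomology}\label{sec.tori}

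Let $M$ be a torus or a finite commutative group over a field $K$. Let $a\in H^1(K,\hat M)$ be the class of a cocycle $(a_\sigma)$. The twisted Galois action
$$\sigma*(u,m)=\bigl(a_\sigma(\sigma m)\,\sigma u,\ \sigma m\bigr)$$
on $\Gm\times M$ defines a commutative extension $E_a$ of $M$, split over $\overline K$. If a cocycle $(m_\sigma)$ of $M$ is lifted to $(1,m_\sigma)$, the coboundary of the lift is $(\sigma,\tau)\mapsto a_\sigma(\sigma m_\tau)$. Hence for every field $K'\supset K$
\begin{equation}\label{cup}
\partial_{E_a}(\eta)=a\cup\eta\qquad\text{for }\eta\in H^1(K',M).
\end{equation}

In the rest of this section $H$ is a connected reductive group. We write $Z$ for the identity component of its centre, $\tH$ for the simply connected cover of its derived group, and $\rho:\tH\to H$ for the natural map. If $T$ is a maximal torus of $H$, then $\tT=\rho^{-1}(T)$ is a maximal torus of $\tH$, and each maximal torus of $\tH$ is of this form. The group $F=\rho^{-1}(Z)$ is finite, central in $\tH$, and contained in $\tT$. With $F$ embedded by $f\mapsto(f,\rho(f)^{-1})$, we have
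\begin{equation}\label{presentation}
H=(\tH\times Z)/F,\qquad T=(\tT\times Z)/F.
\end{equation}

\begin{lem}\label{extend}
Let $T\subset H$ be a maximal $K$-torus. If $a\in H^1(K,\hat T)$ satisfies $\rho^*a=0$, then $E_a$ is the restriction to $T$ of an extension of $H$.
\end{lem}

\begin{proof}
Write $a_\sigma\circ\rho=\sigma\chi-\chi$, with $\chi$ a character of $\tT$. The homomorphism $j:\tT\to E_a$, $t\mapsto(\chi(t)^{-1},\rho(t))$, commutes with the Galois actions, so it is defined over $K$. Let $Z'\subset E_a$ be the inverse image of $Z$. Embed $F$ in the centre of $\tH\times Z'$ by $f\mapsto(f,j(f)^{-1})$ and put
$$E=(\tH\times Z')/F.$$
By \eqref{presentation} this is an extension of $H$, whose restriction to $T$ is $(\tT\times Z')/F$. The map $(t,z)\mapsto j(t)z$ from this restriction to $E_a$ induces the identity on $\Gm$ and on $T$. It is therefore an isomorphism.
\end{proof}

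\begin{lem}\label{local}
If $K$ is a local field, each class in $H^1(K,H)$ comes from $H^1(K,T)$ for some maximal $K$-torus $T\subset H$.
\end{lem}

\begin{proof}
The case $K=\C$ is trivial.

Let $K=\R$. A cocycle is an element $h\in H(\C)$ with $\bar h=h^{-1}$, and it may be replaced by any $g^{-1}h\bar g$. The pairs $(g,\bar g)$ are the real points of the connected group $R_{\C/\R}H_\C$, so they are Zariski dense in $H_\C\times H_\C$. The elements $g^{-1}h\bar g$ are thus Zariski dense in $H_\C$, and we may assume that $h$ is regular semisimple. The unique maximal torus containing $h$ is also the unique one containing $\bar h=h^{-1}$. It is therefore defined over $\R$.

Let $K$ be $p$-adic. By Theorem \ref{sc}(a) we may choose $T$ with $\tT$ anisotropic. Write a given cocycle as $h_\sigma=\rho(s_\sigma)z_\sigma$, where $s$ and $z$ are locally constant with values in $\tH(\overline K)$ and $Z(\overline K)$. Then $s_\sigma\,\sigma(s_\tau)\,s_{\sigma\tau}^{-1}$ lies in the central subgroup $F\subset\tT$, and is consequently a $2$-cocycle. As $H^2(K,\tT)=0$, there is a cochain $t$ in $\tT(\overline K)$ with
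$$s_\sigma\,\sigma(s_\tau)\,s_{\sigma\tau}^{-1}=t_\sigma\,\sigma(t_\tau)\,t_{\sigma\tau}^{-1}.$$
Since this element is central, $\sigma*g=t_\sigma\,\sigma(g)\,t_\sigma^{-1}$ is the Galois action of an inner form of $\tH$, and $u_\sigma=s_\sigma t_\sigma^{-1}$ satisfies
$$u_\sigma\,(\sigma*u_\tau)=s_\sigma\,\sigma(s_\tau)\,\bigl(t_\sigma\,\sigma(t_\tau)\bigr)^{-1}=u_{\sigma\tau}.$$
Theorem \ref{sc}(a) gives $g\in\tH(\overline K)$ with $u_\sigma=g^{-1}(\sigma*g)$, that is $g\,s_\sigma\,\sigma(g)^{-1}=t_\sigma$. Thus $\rho(g)\,h_\sigma\,\sigma(\rho(g))^{-1}=\rho(t_\sigma)z_\sigma$ lies in $T(\overline K)$.
\end{proof}

\begin{lem}\label{approx}
Let $H$ be defined over the number field $k$. For $v$ in a nonempty finite set of places, let $T_v\subset H_{k_v}$ be a maximal torus. There is a maximal $k$-torus $T\subset H$ which is $H(k_v)$-conjugate to $T_v$ for each of these $v$.
\end{lem}

\begin{proof}
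Let $U_v\subset\Lie H_{k_v}$ be the set of elements $\Ad(h)Y$, where $h\in H(k_v)$ and $Y\in\Lie T_v$ is annihilated by no root. It is not empty. It is open by the implicit function theorem, since $[\Lie H_{k_v},Y]+\Lie T_v=\Lie H_{k_v}$. By weak approximation, the $k$-vector space $\Lie H$ has an element which lies in all the $U_v$. Take for $T$ the identity component of its centralizer.
\end{proof}

\section{Adelic orbits of rational points}\label{sec.orbits}

\begin{prop}\label{orbit}
Let $G/k$ be semisimple and simply connected, let $H\subset G$ be connected or finite, and let $X=G/H$. Let $x=\{x_v\}\in X(\Ak)$. Assume that the classes $\delta(x_v)$ are the localizations of one class $\xi\in H^1(k,H)$.
\begin{enumerate}[\rm (a)]
\item There exists $y\in X(k)$ such that $x\in G(\Ak)\,y$.
\item The point $x$ is orthogonal to $\Br X$.
\item Suppose that $x\in\bX({\mathcal A}_S)$ for an $O_S$-model $\bX$. Let $S_0$ satisfy $(*)$ and let $S_2$ be any finite set of places. Then $\bX(O_{S\cup S_0})$ contains points arbitrarily close to $x_v$ for all $v\in S_2\setminus S_0$.
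\end{enumerate}
\end{prop}

\begin{proof}
(a) The image of $\xi$ in $H^1(k,G)$ is locally trivial, hence trivial by Theorem \ref{sc}(b). So $\xi=\delta(y)$ with $y\in X(k)$, and $x_v\in G(k_v)\,y$ for every $v$.

The map $g\mapsto gy$ makes $G$ a torsor over $X$ under a form of $H$. Outside a finite set of places it extends to a torsor $\bG\to\bX$ under a smooth affine group scheme, which has connected fibres or is finite. For almost all $v$ we have $x_v\in\bX(O_v)$, and the fibre above $x_v$ has an $O_v$-point. In the connected case this is Lang's theorem. In the finite case the fibre is finite over $O_v$ and has a $k_v$-point. This proves (a).

(b) Let $\alpha\in\Br X$. The function $\beta(g)=\sum_v\inv_v\alpha(g_vy)$ is locally constant on $G(\Ak)$ and vanishes on $G(k)$. Choose a finite place $w$ which splits completely in a splitting field of $G$. As $G_{k_w}$ is split and simply connected, $G(k_w)$ is generated by its root subgroups (\cite[\S 5]{St}). If $u:{\mathbb G}_a\to G_{k_w}$ is one of these and $P\in X(k_w)$, then $\alpha(u(t)P)$ does not depend on $t\in k_w$, because $\Br{\mathbb A}^1_{k_w}=\Br k_w$ (\cite[\S 5.6]{CTS}). Thus $\alpha$ is constant on each $G(k_w)$-orbit, and $\beta$ factors through $G(\Ak^{\{w\}})$. In that group $G(k)$ is dense, by Theorem \ref{sc}(c). Hence $\beta=0$, and (b) follows from (a).

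(c) Let $U_v$ be an open neighbourhood of $x_v$ for $v\in S_2\setminus S_0$. Consider the $g\in G(\Ak^{S_0})$ such that $g_vy\in U_v$ for these $v$ and $g_vy\in\bX(O_v)$ for all $v\notin S\cup S_0$. They form an open set, which is not empty by (a). By Theorem \ref{sc}(c) it contains some $\gamma\in G(k)$. The point $\gamma y$ is as required.
\end{proof}

\section{Integral points of homogeneous spaces with connected stabilizers}\label{sec.connected}

We first prove the difficult half of Kottwitz's theorem (compare \cite[2.5, 2.6]{Ko}, \cite[Thm.~5.15]{Bo}, \cite[Thm.~9.4]{CT}).

\begin{thm}\label{global}
Let $H/k$ be a connected linear group. Let classes $\xi_v\in H^1(k_v,H)$ be given, almost all trivial. If $\sum_v\inv_v\partial_E(\xi_v)=0$ for every extension $E$ of $H$ over $k$, then the $\xi_v$ are the localizations of a class in $H^1(k,H)$.
\end{thm}

\begin{proof}
A Levi $k$-subgroup $L\subset H$ has the same $H^1$ as $H$ over every field containing $k$ (\cite[Prop.~2.9]{PR}). Each extension of $L$ is the restriction of an extension of $H$, namely its pull-back by the projection $H\to L$. So we may assume that $H$ is reductive, and use the notation of \S\ref{sec.tori}.

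Let $\Sigma$ be the set of places where $\xi_v\neq1$, and fix a finite place $w\notin\Sigma$. Conjugating a torus by $H(k_v)$ does not change the image of its $H^1$ in $H^1(k_v,H)$. Lemmas \ref{local} and \ref{approx} and Theorem \ref{sc}(a) therefore give a maximal $k$-torus $T\subset H$ such that
\begin{itemize}
\item for $v\in\Sigma$, the class $\xi_v$ is the image of some $\eta_v\in H^1(k_v,T)$;
\item the torus $\tT$ is anisotropic over $k_w$.
\end{itemize}
Let $N$ be the character group of $\tT$. Consider the two homomorphisms
$$\varphi:H^1(k,\hat T)\to\Q/\Z,\qquad \varphi(a)=\sum_{v\in\Sigma}\inv_v(a\cup\eta_v),$$
$$r:H^1(k,\hat T)\xrightarrow{\ \rho^*\ }H^1(k,N)\longrightarrow H^1(k_w,N).$$

We claim that $\varphi$ vanishes on the kernel of $r$. For $\Gamma=\Gamma_k$ and for $\Gamma=\Gamma_{k_w}$ we have $N^\Gamma=0$, so the sequence $0\to N\to N\otimes\Q\to N\otimes\Q/\Z\to0$ gives $H^1(\Gamma,N)=(N\otimes\Q/\Z)^\Gamma$. The map $H^1(k,N)\to H^1(k_w,N)$ is thus injective, and $r(a)=0$ implies $\rho^*a=0$. By Lemma \ref{extend}, $E_a$ is then the restriction of an extension $E$ of $H$. By \eqref{cup} we have $a\cup\eta_v=\partial_E(\xi_v)$ for $v\in\Sigma$, and the hypothesis gives $\varphi(a)=0$.

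It follows that $-\varphi=\psi\circ r$ for some homomorphism $\psi:H^1(k_w,N)\to\Q/\Z$. By Theorem \ref{duality}(a), $\psi$ is given by cup-product with a class $\theta\in H^1(k_w,\tT)$. Put $\eta_w=\rho_*\theta$, and $\eta_v=0$ for $v\notin\Sigma\cup\{w\}$. The image of $\eta_w$ in $H^1(k_w,H)$ comes from $H^1(k_w,\tH)=1$. Hence $\eta_v$ maps to $\xi_v$ at every place, including $w$. For all $a\in H^1(k,\hat T)$ we now have
$$\sum_v\inv_v(a\cup\eta_v)=\varphi(a)+\inv_w(r(a)\cup\theta)=0.$$
By Theorem \ref{duality}(b), the $\eta_v$ come from a class in $H^1(k,T)$. Its image in $H^1(k,H)$ has localizations $\xi_v$.
\end{proof}

\begin{thm}[{\cite[Thm.~3.7]{CTX}}]\label{main.connected}
Let $G/k$ be semisimple and simply connected, $H\subset G$ a connected subgroup, $\bX$ an $O_S$-model of $X=G/H$, and $x=\{x_v\}\in\bX({\mathcal A}_S)$. Let $S_1\supset S$ be a finite set such that, over $O_{S_1}$, the presentation $X=G/H$ extends to $\bX=\bG/{\mathbf H}$, with $\bG$ semisimple and ${\mathbf H}$ smooth with connected fibres.

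{\rm (a)} The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $x$ is orthogonal to $\Br X$;
\item $x$ has trivial image in $\Hom(\Pic H,\Q/\Z)$, that is, $\sum_v\inv_v\partial_E(\delta(x_v))=0$ for every extension $E$ of $H$;
\item $\sum_{v\in S_1}\inv_v\partial_E(\delta(x_v))=0$ for every extension $E$ of $H$.
\end{enumerate}

{\rm (b)} Assume that these conditions hold and that $S_0$ satisfies $(*)$. Then $\bX(O_{S\cup S_0})$ is not empty, and for any finite set of places $S_2$ it contains points arbitrarily close to $x_v$ for all $v\in S_2\setminus S_0$.
\end{thm}

\begin{proof}
A set $S_1$ as in the statement always exists, by spreading out. For $v\notin S_1$, Lang's theorem gives $\delta(x_v)=1$, so (ii) and (iii) are the same condition. By \eqref{evaluation}, (i) implies (ii). If (ii) holds, Theorem \ref{global} shows that the $\delta(x_v)$ come from $H^1(k,H)$. Proposition \ref{orbit} then gives both (i) and (b).
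\end{proof}

\section{Integral points of homogeneous spaces with finite, commutative stabilizers}\label{sec.finite}

\begin{thm}[{\cite[Thm.~4.5]{CTX}}]\label{main.finite}
Let $G/k$ be semisimple and simply connected, $\mu\subset G$ a finite commutative subgroup, $\bX$ an $O_S$-model of $X=G/\mu$, and $x=\{x_v\}\in\bX({\mathcal A}_S)$. Let $S_1\supset S$ be a finite set such that, over $O_{S_1}$, the presentation $X=G/\mu$ extends to $\bX=\bG/\mu$, with $\bG$ semisimple and $\mu$ finite \'etale of invertible order.

{\rm (a)} The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $x$ is orthogonal to $\Br_1X$;
\item $\sum_v\inv_v(a\cup\delta(x_v))=0$ for every $a\in H^1(k,\hat\mu)$.
\end{enumerate}
They imply that $x$ is orthogonal to $\Br X$, and also that
\begin{enumerate}
\item[\rm (iii)] $\sum_{v\in S_1}\inv_v(a\cup\delta(x_v))=0$ for every $a\in H^1_{\et}(O_{S_1},\hat\mu)$.
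\end{enumerate}

{\rm (b)} Assume that {\rm (i)} or {\rm (ii)} holds and that $S_0$ satisfies $(*)$. Then $\bX(O_{S\cup S_0})$ is not empty, and for any finite set of places $S_2$ it contains points arbitrarily close to $x_v$ for all $v\in S_2\setminus S_0$.

{\rm (c)} Assume that {\rm (iii)} holds and that $S_0$ satisfies $(*)$. Then the conclusion of {\rm (b)} holds with $S_2=S_1$.
\end{thm}

\begin{proof}
For $a\in H^1(k,\hat\mu)$ the extension $E_a$ splits over $\overline k$, so $\alpha_{E_a}\in\Br_1X$. By \eqref{evaluation} and \eqref{cup}, (i) implies (ii).

Assume (ii). For $v\notin S_1$ the class $\delta(x_v)$ lies in $H^1_{\et}(O_v,\mu)=H^1_{\nr}(k_v,\mu)$. It is thus orthogonal to the unramified classes, which gives (iii). Moreover, by Theorem \ref{duality}(b) the $\delta(x_v)$ come from $H^1(k,\mu)$. Proposition \ref{orbit} gives orthogonality to $\Br X$, hence (i), and it gives (b).

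To prove (c) we correct $x$ outside $S_1$, much as in the proof of Theorem \ref{global}. Consider
$$\varphi:H^1(k,\hat\mu)\to\Q/\Z,\qquad\varphi(a)=\sum_{v\in S_1}\inv_v(a\cup\delta(x_v)),$$
$$r:H^1(k,\hat\mu)\to\bigoplus_{v\notin S_1}H^1(k_v,\hat\mu)/H^1_{\nr}(k_v,\hat\mu).$$
The kernel of $r$ is $H^1_{\et}(O_{S_1},\hat\mu)$, and (iii) says that $\varphi$ vanishes there. Since $\Q/\Z$ is divisible, $-\varphi=\psi\circ r$ for a homomorphism $\psi$ from the direct sum to $\Q/\Z$. By Theorem \ref{duality}(a), the $v$-component of $\psi$ is given by cup-product with a class $\eta_v\in H^1_{\et}(O_v,\mu)$. By Lang's theorem $\eta_v$ has trivial image in $H^1_{\et}(O_v,\bG)$, so $\eta_v=\delta(x'_v)$ for some $x'_v\in\bX(O_v)$. Put $x'_v=x_v$ for $v\in S_1$. The point $x'\in\bX({\mathcal A}_S)$ satisfies (ii), and we apply (b) to it.
\end{proof}

\begin{rem}
The hypothesis $S_0\subset S_1$ of \cite[Thm.~4.5(c)]{CTX} was not needed. The passage from (iii) to (ii) just made is a direct proof of the equivalence which is obtained indirectly in the remark following that theorem.
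\end{rem}

\begin{rem}
The results on the representation of a quadratic form of rank $n$ by a form $f$ of rank $m\geq3$ in \cite[\S 6]{CTX} are the case $G=\mathrm{Spin}(f)$ of Theorems \ref{main.connected} and \ref{main.finite}. The stabilizer is a spinor group if $m-n\geq3$, a torus of dimension one if $m-n=2$, and $\mu_2$ if $m-n\leq1$.
\end{rem}

\end{document}
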